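\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\def\diff{\operatorname{Diff}}
\def\GL{\operatorname{GL}}
\def\bol{\operatorname{bol}}
\def\sign{\operatorname{sign}}
\def\loc{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Real and simple spectrum at every periodic point and dominated splittings in the $C^r$ topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
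\maketitle

\begin{abstract}
We study horseshoes all of whose periodic points have real and simple spectrum, robustly in the $C^r$ topology, $2\le r\le\infty$. For bunched horseshoes in any dimension we prove that, if the signs of the eigenvalues are determined locally along the orbits (for instance, if they are positive), then an open and dense set of these horseshoes has a dominated splitting into lines. As a corollary, one cannot leave the closure of the set of horseshoes with such a splitting without creating two eigenvalues of the same modulus. For oriented two-dimensional bundles we obtain the full $C^r$ dichotomy between domination and non-real eigenvalues, with no further hypothesis. Our main theorem also holds, without bunching, for H\"older cocycles over subshifts of finite type that are limits of locally constant ones.
\end{abstract}

\section{Introduction}

A dominated splitting into lines forces every periodic point of an invariant set to have real eigenvalues with distinct moduli, and this survives perturbation. It is a basic question whether there is any other way for all the periodic points of a hyperbolic set to behave like this robustly.

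In \cite{BM}, Bezerra and Moreira proved that, $C^r$-generically and in any dimension, periodic points with real and simple spectrum are dense in a basic piece. The three-dimensional case is due to Bessa, Rocha and Varandas \cite{BRV}. These results provide many such points and impose no restriction on the geometry of the basic piece. Our subject is the case where \emph{all} periodic points are of this kind.

In the $C^1$ topology the question is settled. Bonatti, D\'iaz and Pujals \cite{BDP} showed that lack of domination produces non-real eigenvalues after a small perturbation. Accordingly, $C^1$-robust simplicity of all periodic points gives a dominated splitting into lines (see \cite{BRV}). The proofs rely on Franks' lemma, which allows one to change the derivative independently at each point of a long orbit and which is false in the $C^r$ topology for $r>1$. In \cite{Go}, Gourmelon conjectured that $C^r$-generically the lack of domination is still explained by a ``mechanism'': a periodic point with two eigenvalues of the same modulus, or a tangency between invariant bundles.

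For linear cocycles two kinds of results are known. For finite-valued $SL(2,\R)$ cocycles, Avila proved that those which are not uniformly hyperbolic are limits of cocycles with an elliptic product (see \cite[Proposition 6]{Yo} and \cite{ABY}). In higher dimension, Kassel and Potrie \cite{KP}, Park \cite{Pa} and Backes \cite{Ba} obtain domination, for locally constant or bunched cocycles, from a \emph{uniform} gap between the exponents of the periodic points. The uniformity cannot be dropped \cite[Example 3.8]{KP}.

In this work we obtain domination for horseshoes of any dimension from $C^r$-robust simplicity, without assuming any lower bound on the gaps. Franks' lemma is replaced by a monotonicity argument. When the leading eigenvalues of all periodic points are positive, the derivative preserves a field of convex cones. This field singles out one smooth perturbation that pushes all orbits towards the boundary of the cones at the same time. If the perturbed map still preserves such cones, then the original one preserved them strictly. Monotonicity is also the idea of Avila's proof, where it comes from the rotations of the plane. The link between positive proximality and invariant cones goes back to Benoist \cite{Be}, for irreducible linear groups. The holonomies and the idea of a twisting condition are taken from Bonatti and Viana \cite{BV}.

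We do not prove Gourmelon's conjecture for all basic pieces. Our sets are totally disconnected and, except for oriented planar bundles, we need a condition on the signs of the eigenvalues and (for diffeomorphisms) a bunching condition. The sign condition is necessary for domination, but we do not know whether it follows from robust simplicity.

The paper is organized as follows. Section \ref{s:results} contains the definitions and statements, and Section \ref{s:notation} recalls holonomies. In Section \ref{s:reduction} we reduce the problem to a statement about linear cocycles, Proposition \ref{p:main}. The results are deduced in Section \ref{s:proofs}, and the proposition is proved in Section \ref{s:prop}.

\section{Preliminary definitions and results}\label{s:results}

Throughout, $M$ is a compact smooth manifold of dimension $d\ge3$ and $2\le r\le\infty$. A \emph{horseshoe} of $f\in\diff^r(M)$ is an infinite, totally disconnected, transitive and locally maximal hyperbolic set $\Lambda$. Its continuation for a nearby $g$ is denoted by $\Lambda_g$. A \emph{family of horseshoes} $(\Lambda_g)_{g\in\cU}$ is given by a connected open set $\cU\subset\diff^r(M)$ and a horseshoe $\Lambda_g$ for each $g\in\cU$, the horseshoes of nearby maps being continuations of each other.

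A matrix has \emph{real and simple spectrum} if its eigenvalues have pairwise distinct moduli, in which case they are real. The same expression is used for a point $p$ of period $n$ when $df^n(p)$ has this property. We then list the eigenvalues as $\lambda_1(p),\dots,\lambda_d(p)$ by decreasing modulus.

For an invertible linear map $L$ put $\mathfrak m(L)=\norm{L^{-1}}^{-1}$ and $\bol(L)=\norm L/\mathfrak m(L)$. A continuous invariant splitting $F_1\oplus\dots\oplus F_h$ over a compact invariant set is \emph{dominated} if there are $C>0$ and $\theta\in(0,1)$ such that, at every point and for all $j$ and $n\ge0$,
\begin{equation}\label{e:dom}
\norm{df^n|_{F_{j+1}}}\le C\theta^n\,\mathfrak m(df^n|_{F_j}).
\end{equation}
The set is \emph{totally dominated} if it has a dominated splitting into lines. A horseshoe is \emph{bunched} if it has a splitting satisfying \eqref{e:dom} and, with the same $\theta$ and some $K\ge1$ with $K\theta<1$,
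\begin{equation}\label{e:bunch}
\norm{df^n|_{E^s}},\ \norm{df^{-n}|_{E^u}}\le C\theta^n,
\qquad
\bol(df^n|_{F_j})^{\lfloor\dim F_j/2\rfloor}\le CK^n .
\end{equation}
Thus the non-conformality inside each bundle is weaker than the hyperbolicity and the domination. This is a $C^1$-open condition. Totally dominated horseshoes satisfy it with $K=1$.

Suppose that all periodic points of $\Lambda$ have real and simple spectrum. We say that $\Lambda$ has \emph{local signs} if there are continuous functions $\varepsilon_1,\dots,\varepsilon_d:\Lambda\to\{\pm1\}$ such that
\begin{equation}\label{e:signs}
\sign\lambda_i(p)=\prod_{j=0}^{n-1}\varepsilon_i(f^jp)
\end{equation}
for all $i$ and every periodic point $p\in\Lambda$, where $n$ is its period. This holds, for example, if all the eigenvalues are positive.

\begin{theorem}\label{t:main}
Let $(\Lambda_g)_{g\in\cU}$ be a family of bunched horseshoes. Assume that, for every $g\in\cU$, all periodic points of $\Lambda_g$ have real and simple spectrum. The following are equivalent:
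\begin{enumerate}
\item[(a)] $\Lambda_g$ has local signs for some $g\in\cU$;
\item[(b)] $\Lambda_g$ is totally dominated for some $g\in\cU$;
\item[(c)] $\Lambda_g$ is totally dominated for all $g$ in an open and dense subset of $\cU$.
\end{enumerate}
If they hold then, for every $g\in\cU$, every compact invariant proper subset of $\Lambda_g$ is totally dominated.
\end{theorem}

The next two corollaries make no assumption on the periodic points.

\begin{corollary}\label{c:positive}
In a family of bunched horseshoes, for every $g$ in an open and dense subset of $\cU$, either $\Lambda_g$ is totally dominated or it has a periodic point with a non-real or negative eigenvalue.
\end{corollary}

\begin{corollary}\label{c:boundary}
In a family of bunched horseshoes, let $\mathcal D\subset\cU$ be the closure of the set of $g$ for which $\Lambda_g$ is totally dominated. Every boundary point of $\mathcal D$ in $\cU$ is a $C^r$-limit of maps $g$ such that $\Lambda_g$ has a periodic point with two eigenvalues of the same modulus.
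\end{corollary}

For oriented planar bundles neither bunching nor genericity is needed.

\begin{theorem}\label{t:planar}
Let $\Lambda$ be a horseshoe of $f\in\diff^r(M)$ and let $F$ be a two-dimensional bundle of a dominated splitting over $\Lambda$, with a continuous invariant orientation. Exactly one of the following holds:
\begin{itemize}
\item $F$ has a dominated splitting into two lines;
\item $f$ is a $C^r$-limit of maps $g$ with a periodic point in $\Lambda_g$ whose eigenvalues along the continuation of $F$ are not real.
\end{itemize}
\end{theorem}

In particular, suppose that $E^s$ and $E^u$ have dimension at most two, and that those of dimension two have an invariant orientation. Then $\Lambda$ is totally dominated if and only if, for all $g$ in a $C^r$-neighborhood of $f$, every periodic point of $\Lambda_g$ has real and simple spectrum.

Finally, let $\sigma:\Sigma\to\Sigma$ be an infinite transitive two-sided subshift of finite type. For $\alpha>0$, let $\mathcal H^\alpha$ be the space of cocycles $\Sigma\to\GL(d,\R)$ that are limits of locally constant ones in the $\alpha$-H\"older norm. It contains all $\beta$-H\"older cocycles with $\beta>\alpha$. The notions above have an evident meaning for cocycles.

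\begin{theorem}\label{t:cocycle}
Let $\cU\subset\mathcal H^\alpha$ be open and connected, and assume that all periodic products of all cocycles in $\cU$ have real and simple spectrum. Then conditions (a), (b) and (c) of Theorem \ref{t:main} are equivalent for the cocycles in $\cU$. No bunching is assumed.
\end{theorem}

\section{Notations and holonomies}\label{s:notation}

For $x\in\Sigma$, let $W^s_\loc(x)$ be the set of sequences that agree with $x$ at all coordinates $j\ge0$ (the \emph{future}), and $W^u_\loc(x)$ the set of those that agree with $x$ at all $j\le0$ (the \emph{past}). The iterates of a cocycle $B$ are $B^n(x)=B(\sigma^{n-1}x)\cdots B(x)$. Cocycles are compared in the uniform norm. For a vector $v$ and a covector $u$, the map $w\mapsto\pair uw\,v$ is written $v\otimes u$.

Fix constants $C,K,\theta$ with $K\theta<1$. Let $\cB$ be the set of cocycles $B:\Sigma\to\GL(k,\R)$ such that
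\begin{itemize}
\item $\norm{B(x)^{\pm1}}\le C$, and $\norm{B(x)-B(y)}\le C\theta^n$ whenever $x_j=y_j$ for $|j|\le n$;
\item $\bol(\wedge^iB^n(x))\le CK^n$ for all $1\le i\le k$, $n\ge0$ and $x\in\Sigma$.
\end{itemize}
Given $i$ and a continuous function $\varepsilon:\Sigma\to\{\pm1\}$, let $\widehat\cB=\{\varepsilon\wedge^iB:B\in\cB\}$. These cocycles act on $V=\wedge^i\R^k$, and we put $D=\dim V$.

In the rest of this section $B\in\widehat\cB$. Such cocycles are fiber bunched with uniform constants, so they have \emph{holonomies} \cite{BV}
\[
H^s_{x,y}=\lim_{n\to\infty}B^n(y)^{-1}B^n(x),\qquad H^u_{x,y}=\lim_{n\to\infty}B^{-n}(y)^{-1}B^{-n}(x),
\]
defined for $x,y$ in the same stable, respectively unstable, set. They satisfy $H_{y,z}H_{x,y}=H_{x,z}$ and $B(y)H_{x,y}=H_{\sigma x,\sigma y}B(x)$. On local stable and unstable sets they are jointly continuous in $(B,x,y)$. There is $C_1$, uniform on $\widehat\cB$, such that for $m\ge0$
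\begin{equation}\label{e:hol}
\begin{aligned}
\norm{H^s_{x,y}-I}&\le C_1\theta^m&&\text{if }x_j=y_j\text{ for }j\ge-m,\\
\norm{H^u_{x,y}-I}&\le C_1\theta^m&&\text{if }x_j=y_j\text{ for }j\le m.
\end{aligned}
\end{equation}
Suppose that $x$ and $w$ agree on $[-m,n+m]$. Passing through the point with the past of $x$ and the future of $w$, and enlarging $C_1$, we get
\begin{equation}\label{e:dist}
B^n(w)=L\,B^n(x)\,R\qquad\text{with}\quad\norm{L-I},\ \norm{R-I}\le C_1\theta^m .
\end{equation}

A matrix is \emph{proximal} if it has a simple eigenvalue of modulus larger than all the others, and \emph{positively proximal} if this eigenvalue is positive. Let $p\in\Sigma$ have minimal period $\ell$, and suppose that $B^\ell(p)$ is proximal with leading eigenvalue $\lambda$. Choose a corresponding eigenvector $\xi_p$ and eigencovector $\omega_p$ with $\pair{\omega_p}{\xi_p}=1$. If $\sigma^{-a}y\in W^u_\loc(p)$ and $\sigma^bz\in W^s_\loc(p)$ with $a,b\ge0$, define
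\[
\xi(y)=B^a(\sigma^{-a}y)H^u_{p,\sigma^{-a}y}\,\xi_p,\qquad
\omega(z)=\omega_p\circ H^s_{\sigma^bz,p}B^b(z).
\]
Another choice of $a$ or $b$ multiplies these by a power of $\lambda$. Up to such factors,
\begin{equation}\label{e:equiv}
\begin{aligned}
\xi(\sigma y)&=B(y)\xi(y),&\xi(y')&=H^u_{y,y'}\xi(y),\\
\omega(z)&=\omega(\sigma z)\circ B(z),\qquad&\omega(z')&=\omega(z)\circ H^s_{z',z}.
\end{aligned}
\end{equation}
A point is \emph{homoclinic} if it is forward and backward asymptotic to the orbit of $p$. We say that $B$ is \emph{spanning} at $p$ if there are homoclinic points $y^1,\dots,y^D\in W^s_\loc(p)$ and $z^1,\dots,z^D\in W^u_\loc(p)$ such that the vectors $H^s_{y^a,p}\xi(y^a)$ form a basis of $V$ and the covectors $\omega(z^b)\circ H^u_{p,z^b}$ form a basis of $V^*$. This does not depend on $\varepsilon$.

A cocycle $A\in\cB$ is \emph{twisting} if there is a periodic point $p$ such that $A^\ell(p)$ has real and simple spectrum and $\wedge^iA$ is spanning at $p$ for every $1\le i<k$.

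\section{Reduction by perturbations}\label{s:reduction}

Let $\Lambda$ be a horseshoe of $f\in\diff^r(M)$ and let $F$ be a $k$-dimensional bundle of a dominated splitting over $\Lambda$. There are a subshift $\Sigma$ as above and conjugacies $\pi_g:\Sigma\to\Lambda_g$ depending continuously on $g$ near $f$ (see \cite{KH}). Since $\Lambda$ is totally disconnected, it is covered by finitely many disjoint charts, and we regard a neighborhood of $\Lambda$ as an open subset of $\R^d$.

Choose linear maps $\Pi(x):\R^d\to\R^k$, locally constant in $x\in\Sigma$, which are invertible on $F(\pi_fx)$. With $F_g$ the continuation of $F$, put
\[
B_g(x)=\Pi(\sigma x)\circ dg(\pi_gx)\circ\big(\Pi(x)|_{F_g(\pi_gx)}\big)^{-1}.
\]
This cocycle represents $dg|_{F_g}$ and depends continuously on $g$.

\begin{lemma}\label{l:class}
If the splitting satisfies \eqref{e:dom} and \eqref{e:bunch} with $K\theta<1$, then the cocycles $B_g$, for $g$ in a $C^2$-neighborhood of $f$, belong to one class $\cB$.
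\end{lemma}

\begin{proof}
After a slight increase of $K$ and $\theta$, inequalities \eqref{e:dom} and \eqref{e:bunch} hold uniformly near $f$. The bound on exterior powers follows from $\bol(\wedge^iL)\le\bol(L)^{\min(i,k-i)}$.

If $x$ and $y$ agree on $[-n,n]$, the points $\pi_g\sigma^jx$ and $\pi_g\sigma^jy$ are $O(\theta^{n-|j|})$-close for $|j|\le n$, and so are the derivatives of $g$ at these points. The graph transform whose fixed section is $F_1\oplus\dots\oplus F_i$ contracts at rate $\theta$. Applying it from time $-n$ to time $0$, we see that the fibers of this bundle at $\pi_gx$ and $\pi_gy$ are at distance $O(\theta^n+\sum_{j=1}^n\theta^j\theta^{n-j})=O(n\theta^n)$. The same holds for $F_i\oplus\dots\oplus F_h$, using the future, and hence for the transverse intersection $F_i$. Another slight increase of $\theta$ gives the required bound on $\norm{B_g(x)-B_g(y)}$.
\end{proof}

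The next property is our substitute for Franks' lemma. A set $\cA$ of continuous cocycles is \emph{rich} at $A\in\cA$ if, for every continuous matrix-valued function $X$ on $\Sigma$ and every $\eta>0$, there is a continuous path $(B_t)_{|t|\le t_0}$ in $\cA$, with $t_0>0$, such that
\[
\norm{B_t-A(I+tX)}\le\eta|t|.
\]
No control of $t_0$ in terms of $X$ and $\eta$ is required.

\begin{lemma}\label{l:rich}
For every small neighborhood $\cV$ of $f$ in $\diff^r(M)$, the set $\{B_g:g\in\cV\}$ is rich at $B_f$.
\end{lemma}

\begin{proof}
Let $\widetilde X$ be the continuous field of endomorphisms of $T_\Lambda M$ that corresponds to $X$ on $F$ and vanishes on the other bundles. Given $\rho>0$, cover $\Lambda$ by finitely many disjoint open sets $U_a$ of diameter less than $\rho$, with points $c_a\in\Lambda\cap U_a$ such that $\norm{\widetilde X-\widetilde X(c_a)}<\rho$ on $\Lambda\cap U_a$. Take a $C^\infty$ vector field equal to $z\mapsto\widetilde X(c_a)(z-c_a)$ near $\Lambda\cap U_a$ for each $a$. Let $\varphi_t$ be its flow and put $g_t=f\circ\varphi_t$. For small $t$ we have $g_t\in\cV$. Below, the implied constants depend on $f$ and $X$ but not on $\rho$, and $|t|$ is small in terms of $\rho$.

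Near $\Lambda$ we have $|g_t-f|=O(\rho|t|)$. By Lipschitz shadowing, $|\pi_{g_t}-\pi_f|=O(\rho|t|)$. Since $f$ is $C^2$,
\[
dg_t(\pi_{g_t}x)=df(\pi_fx)\big(I+t\widetilde X(\pi_fx)\big)+O(\rho|t|).
\]
The cocycle $df\,(I+t\widetilde X)$ preserves the splitting of $f$, which remains uniformly dominated. A dominated splitting is obtained from fixed points of contractions, so it is a locally Lipschitz function of the cocycle in the uniform norm. Hence $F_{g_t}(\pi_{g_t}x)$ is $O(\rho|t|)$-close to $F(\pi_fx)$, and $B_{g_t}=B_f(I+tX)+O(\rho|t|)$. It remains to take $\rho$ small.
\end{proof}

\begin{lemma}\label{l:twist}
Let $\Lambda$ be bunched and contain a periodic point $p$ with real and simple spectrum. Let $Z\subsetneq\Lambda$ be compact and invariant, possibly empty. There are maps $g$, arbitrarily $C^r$-close to $f$ and equal to $f$ near $Z$, such that $B_g$ is twisting for every bundle of the bunched splitting.
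\end{lemma}

\begin{proof}
Homoclinic points of $p$ are dense in $\Lambda$, so infinitely many homoclinic orbits avoid $Z$. For each bundle $F$ and each $i$, choose points $y^a\in W^s_\loc(p)$ and $z^b\in W^u_\loc(p)$, $1\le a,b\le D$, on such orbits, using no orbit twice. Each chosen point is isolated in the union of $Z$, the orbit of $p$ and the chosen orbits.

Perturbing $f$ in small disjoint balls around the chosen points, we can keep all these orbits and multiply the derivative at each chosen point, on the right, by a prescribed matrix near the identity. We take this matrix to be the identity on the other bundles and an arbitrary $R\in\GL(F)$ near the identity on $F$. The splitting along the chosen orbits does not change. The vector $H^s_{y^a,p}\xi(y^a)$ is replaced by $H^s_{y^a,p}(\wedge^iR)\xi(y^a)$, and the covector $\omega(z^b)\circ H^u_{p,z^b}$ by $\omega(z^b)\circ(\wedge^iR)H^u_{p,z^b}$, with an independent $R$ for each point.

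The Lie algebra of $\GL(k,\R)$ acts irreducibly on $\wedge^i\R^k$. So the images of a non-zero vector or covector under any neighborhood of the identity span the whole space. We can therefore choose the matrices $R$ one after another so as to obtain bases.
\end{proof}

These lemmas reduce Theorem \ref{t:main} to the following statement, which is proved in Section \ref{s:prop}.

\begin{proposition}\label{p:main}
Let $\cA\subset\cB$ be rich at a twisting cocycle $A$. Assume that there are continuous functions $\varepsilon_1,\dots,\varepsilon_k:\Sigma\to\{\pm1\}$ such that, for every $B\in\cA$ and every $q=\sigma^nq$, the matrix $B^n(q)$ has real and simple spectrum and its $i$-th eigenvalue has sign $\prod_{j<n}\varepsilon_i(\sigma^jq)$. Then $A$ is totally dominated.
\end{proposition}

\section{Proof of the results}\label{s:proofs}

\paragraph{Proof of Theorem \ref{t:main}:} Clearly (c) implies (b). If (b) holds, the invariant line bundles are trivial because $\Lambda_g$ is totally disconnected. The signs of $dg$ in these trivializations satisfy \eqref{e:signs}, so (a) holds.

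Assume (a). Along the continuation of a periodic point each $\lambda_i$ varies continuously and never vanishes. Hence, on a small connected neighborhood of any map in $\cU$, the signs of all the eigenvalues of all the periodic points are constant. By connectedness every $\Lambda_g$ has local signs, and locally the functions $\varepsilon_i\circ\pi_g$ can be taken independent of $g$.

Let $f\in\cU$ and let $Z\subsetneq\Lambda_f$ be compact and invariant. Take $g$ close to $f$ as in Lemma \ref{l:twist}, and a small connected neighborhood $\cV\subset\cU$ of $g$. Let $F$ be a bundle of the bunched splitting. By domination, the eigenvalues along $F$ occupy the same consecutive positions in the list $\lambda_1,\dots,\lambda_d$ for all periodic points. By Lemmas \ref{l:class} and \ref{l:rich}, applied at $g$, the set $\{B_{g'}:g'\in\cV\}$ satisfies the hypotheses of Proposition \ref{p:main} with $A=B_g$. So each bundle splits into lines and $\Lambda_g$ is totally dominated.

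Since domination is an open condition, this proves (c). Since $g=f$ near $Z$, it also shows that $Z$ is totally dominated for $f$.\qed

\paragraph{Proof of Corollary \ref{c:positive}:} The set $\mathcal O$ of maps $g\in\cU$ with a non-real or negative eigenvalue at some periodic point of $\Lambda_g$ is open. On a component $\cV$ of $\cU\setminus\overline{\mathcal O}$ all eigenvalues are positive. They are also distinct. Indeed, a matrix with a repeated real eigenvalue is a limit of matrices with non-real eigenvalues, and small changes of the derivative at one periodic point are realized by $C^r$-small perturbations. So Theorem \ref{t:main} applies to $\cV$ with $\varepsilon_i\equiv1$.\qed

\paragraph{Proof of Corollary \ref{c:boundary}:} Let $f\in\mathcal D$ not be such a limit. Then $f$ has a connected open neighborhood $\cV$ on which all periodic points have real and simple spectrum. Condition (b) holds in $\cV$, hence so does (c). Thus $\cV\subset\mathcal D$, and $f$ is not a boundary point.\qed

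\paragraph{Proof of Theorem \ref{t:planar}:} The alternatives exclude each other, because domination is open. Assume that the second one fails. Choosing the maps $\Pi(x)$ compatible with the orientation, we have $\det A>0$ for $A=B_f$.

A matrix $L$ with positive determinant acts on the circle of rays $\R/2\pi\Z$. Any lift $\widetilde L:\R\to\R$ of this action is increasing. Its translation number is continuous and monotone in $\widetilde L$, and belongs to $\pi\Z$ exactly when $L$ has real eigenvalues. Fix lifts $\widetilde A(x)$ and, for matrices close to $A(x)$, use the lifts close to $\widetilde A(x)$.

Apply Lemma \ref{l:rich} with $X=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and a small $\eta$. We get a path $(B_s)$ whose periodic products all have real eigenvalues, and a small $t>0$ such that, for all $x\in\Sigma$ and $\phi\in\R$,
\[
\widetilde B_{-t}(x)(\phi)\le\widetilde A(x)(\phi-t/2),\qquad
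\widetilde A(x)(\phi+t/2)\le\widetilde B_t(x)(\phi).
\]
Hence there is $\delta>0$ such that $\widetilde B_{-t}(x)\le\widetilde L\le\widetilde B_t(x)$ whenever $\norm{L-A(x)}\le\delta$.

Let $q=\sigma^nq$. The translation number of $\widetilde B_s(\sigma^{n-1}q)\circ\dots\circ\widetilde B_s(q)$ is continuous in $s$ and lies in $\pi\Z$, so it is constant. If $\norm{L_j-A(\sigma^jq)}\le\delta$ for all $j$, the translation number of $\widetilde L_{n-1}\circ\dots\circ\widetilde L_0$ lies between the values for $s=-t$ and $s=t$. It thus belongs to $\pi\Z$, and $L_{n-1}\cdots L_0$ has real eigenvalues.

We now use the following result of \cite[Section 3]{BDP}. Consider a two-dimensional orientation-preserving cocycle over a set of periodic orbits, bounded together with its inverse. If for some $\delta>0$ no $\delta$-perturbation of its matrices has a periodic product with non-real eigenvalues, then it has a dominated splitting with uniform constants. Such a splitting extends to the closure of the periodic orbits, which here is $\Sigma$.\qed

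\paragraph{Proof of Theorem \ref{t:cocycle}:} As in the proof of Theorem \ref{t:main}, it suffices to show that totally dominated cocycles are dense when all cocycles in $\cU$ have local signs. Locally constant cocycles are dense in $\cU$. The proof of Lemma \ref{l:twist}, with small cylinders in place of balls, shows that locally constant twisting cocycles are dense too. Let $A$ be one of them.

Take $K=\sup_x(2\bol A(x))^d$, any $\theta<1/K$, and $C$ large. For every locally constant $Y$, the cocycle $A(I+tY)$ belongs to $\cB$ when $t$ is small enough. Continuous functions on $\Sigma$ are uniform limits of locally constant ones. So the intersection of $\cB$ with a small connected neighborhood of $A$ in $\cU$ is rich at $A$, and Proposition \ref{p:main} applies.\qed

\section{Proof of Proposition \ref{p:main}}\label{s:prop}

The proof is organized around the inequality
\begin{equation}\label{e:P}
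\pair{u(\sigma^nx)}{B^n(x)v(x)}\ge c\,\norm{B^n(x)}\qquad\text{for all }x\in\Sigma,\ n\ge0,
\end{equation}
where $c>0$, and $u$ and $v$ are continuous fields of covectors and vectors. Note that \eqref{e:P} survives small uniform changes of $u$ and $v$, with $c/2$ in place of $c$. We first derive it from the positivity of the periodic data, and then show that it leads to domination.

\begin{lemma}\label{l:homoclinic}
Suppose that all periodic products of $B\in\widehat\cB$ are positively proximal. Then $\pair{\omega(w)}{\xi(w)}\ge0$ for every homoclinic point $w$.
\end{lemma}

\begin{proof}
As $\lambda>0$, the sign of this number is well defined. Take $a,b\ge0$ with $\sigma^{-a}w\in W^u_\loc(p)$ and $\sigma^bw\in W^s_\loc(p)$. Put $T=B^\ell(p)$, $w_n=\sigma^{-a-n\ell}w$ and $N_n=a+b+2n\ell$. Then
\[
B^{N_n}(w_n)=H^s_{p,\sigma^{N_n}w_n}\,T^n\,H^s_{\sigma^bw,p}\,B^{a+b}(\sigma^{-a}w)\,H^u_{p,\sigma^{-a}w}\,T^n\,H^u_{w_n,p}.
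\]
The two outer holonomies tend to $I$, and $\lambda^{-n}T^n\to\xi_p\otimes\omega_p$. Let $q_n$ be the periodic point obtained by repeating the coordinates $0,\dots,N_n-1$ of $w_n$. It agrees with $w_n$ on $[-n\ell,N_n+n\ell]$. By \eqref{e:dist},
\[
\lambda^{-2n}B^{N_n}(q_n)\longrightarrow\pair{\omega(w)}{\xi(w)}\;\xi_p\otimes\omega_p .
\]
If the coefficient were negative, $B^{N_n}(q_n)$ would have a negative leading eigenvalue for large $n$.
\end{proof}

\begin{lemma}\label{l:cone}
Let $A\in\widehat\cB$ be spanning at $p$, with $A^\ell(p)$ positively proximal. There are continuous fields $u,v$, a constant $c>0$ and a neighborhood of $A$ in $\widehat\cB$ such that \eqref{e:P} holds for every $B$ in this neighborhood whose periodic products are all positively proximal.
\end{lemma}

\begin{proof}
Fix points $y^a$ and $z^b$ that witness the spanning property of $A$. The holonomies and the fields $\xi,\omega$ below are those of $B$, with $\xi_p,\omega_p$ chosen continuously in $B$. We use two large integers, $m_0$ and $m$, chosen in this order. The idea is to attach $D$ pasts and $D$ futures to any orbit segment, and to use them as bases at its two ends.

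\emph{Step 1: the bases.} For each symbol, fix an admissible word that begins with $p_0\dots p_{m_0}$ and ends with this symbol. Given $x\in\Sigma$, let $\bar x$ have the past of $p$ and, as its future, the word associated with $x_{-m}$ followed by $x_{-m+1},x_{-m+2},\dots$. There is a locally constant $\kappa=\kappa(x)$ such that $\sigma^\kappa\bar x$ agrees with $x$ on $[-m,\infty)$, and $\kappa-m$ is bounded in terms of $m_0$. Let $\bar y^a$ have the past of $y^a$ and the future of $\bar x$. Let $P_0(x)$ be the matrix with columns
\[
H^s_{\bar y^a,\bar x}\,H^u_{y^a,\bar y^a}\,\xi(y^a),\qquad a=1,\dots,D.
\]
As $m_0\to\infty$ we have $\bar x\to p$ and $\bar y^a\to y^a$, uniformly in $x$ and $m$. So we can fix $m_0$ and a neighborhood of $A$ on which $P_0(x)$ and its inverse are bounded, independently of $x$ and $m$. Define
\[
P(x)=H^s_{\sigma^\kappa\bar x,\,x}\,B^\kappa(\bar x)\,P_0(x),\qquad\hat y^a(x)=\sigma^\kappa\bar y^a .
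\]
Then $P$ is continuous in $(B,x)$, and $\bol P(x)\le C_2K^m$ with $C_2$ independent of $m$. The point $\hat y^a(x)$ is backward asymptotic to the orbit of $p$ and agrees with $x$ on $[-m,\infty)$. By \eqref{e:equiv}, if $(e_a)$ is the standard basis of $\R^D$, then up to a positive factor
\[
P(x)e_a=H^s_{\hat y^a(x),\,x}\,\xi(\hat y^a(x)).
\]
Reversing time and using the points $z^b$, we obtain in the same way matrices $Q(x)$, continuous in $(B,x)$, with $\bol Q(x)\le C_2K^m$. We also obtain points $\hat z^b(x)$, forward asymptotic to the orbit of $p$ and agreeing with $x$ on $(-\infty,m]$, such that up to a positive factor
\[
e_b^*Q(x)=\omega(\hat z^b(x))\circ H^u_{x,\,\hat z^b(x)} .
\]

\emph{Step 2: the entries are almost non-negative.} Fix $x$ and $n\ge0$, and put
\[
N=Q(\sigma^nx)\,B^n(x)\,P(x).
\]
Given $a$ and $b$, write $\hat y=\hat y^a(x)$ and $\hat z=\hat z^b(\sigma^nx)$. Let $w$ have the past of $\hat y$ and the future of $\sigma^{-n}\hat z$. It is homoclinic. It agrees with $\hat y$ on $(-\infty,n+m]$, with $\sigma^{-n}\hat z$ on $[-m,\infty)$, and with $x$ on $[-m,n+m]$. Up to positive factors,
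\[
\xi(w)=H^u_{\hat y,w}H^s_{x,\hat y}\,P(x)e_a,\qquad
\omega(\sigma^nw)=e_b^*Q(\sigma^nx)\,H^u_{\hat z,\sigma^nx}H^s_{\sigma^nw,\hat z}.
\]
By Lemma \ref{l:homoclinic}, $\pair{\omega(\sigma^nw)}{B^n(w)\xi(w)}\ge0$. Using \eqref{e:hol} and \eqref{e:dist}, this reads
\[
e_b^*\,Q(\sigma^nx)\,L\,B^n(x)\,R\,P(x)\,e_a\ge0,\qquad\norm{L-I},\ \norm{R-I}\le C_3\theta^m .
\]
The left side is the $(b,a)$ entry of $(QLQ^{-1})\,N\,(P^{-1}RP)$, and the two outer factors are within $C_2C_3(K\theta)^m$ of the identity. Since $K\theta<1$, we can fix $m$, independently of $B$, $x$ and $n$, so that
\[
N_{ba}\ge-\frac{\norm N}{2D^3}\qquad\text{for all }a,b.
\]

\emph{Step 3: conclusion.} Some entry of $N$ has modulus at least $\norm N/D$, and by Step 2 it is positive. Therefore
\[
\sum_{a,b}N_{ba}\ge\frac{\norm N}{D}-D^2\,\frac{\norm N}{2D^3}=\frac{\norm N}{2D}.
\]
Since $P^{-1}$ and $Q^{-1}$ are bounded, this is \eqref{e:P} for $v=\sum_aPe_a$ and $u=\sum_be_b^*Q$, with a constant independent of $B$. These fields depend continuously on $B$. After shrinking the neighborhood and halving the constant, we may replace them by the fields constructed for $A$.
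\end{proof}

The next lemma needs neither holonomies nor bunching. Recall the criterion of Bochi and Gourmelon \cite{BG}: a continuous cocycle over a compact base has a dominated splitting whose first bundle is a line if and only if the ratio of the second to the first singular value of its $n$-th iterate decays exponentially in $n$, uniformly on the base.

\begin{lemma}\label{l:push}
Let $B$ be a continuous cocycle of dimension at least two satisfying \eqref{e:P}, with $\norm u,\norm v\le1$ and $c\le1$. Let $t>0$ and let $E$ be continuous with $\norm E\le c^2t/16$. If the cocycle $A=B\,(I+t\,v\otimes u+E)$ is invertible, then it has a dominated splitting whose first bundle is a line.
\end{lemma}

\begin{proof}
Let $\Delta(x)$ be the closed ball of radius $c/2$ centered at $v(x)$. Let $\cK(x)$ be the closed convex cone generated by the sets $B^n(\sigma^{-n}x)\Delta(\sigma^{-n}x)$, $n\ge0$. Then $\Delta(x)\subset\cK(x)$ and $B(x)\cK(x)\subset\cK(\sigma x)$. By \eqref{e:P}, the inequality
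\begin{equation}\label{e:acute}
\pair{u(x)}w\ge\tfrac c4\norm w
\end{equation}
holds for the generators, hence for all $w\in\cK(x)$.

Take $w\in\cK(x)\setminus\{0\}$ and put $s=t\pair{u(x)}w\ge ct\norm w/4$. Then $\norm{Ew}\le cs/4$ and
\[
(I+t\,v\otimes u+E)w=w+s\,(v+Ew/s).
\]
So the ball of radius $cs/4\ge c^2t\norm w/16$ around this vector is contained in $\cK(x)$. Applying $B(x)$, we find a uniform $\delta\in(0,1)$ such that $\cK(\sigma x)$ contains the ball of radius $\delta\norm{w'}$ around every $w'\in A(x)\cK(x)$. Consequently, $A(x)\cK(x)$ has diameter at most $2\log(1/\delta)$ in the Hilbert projective metric of $\cK(\sigma x)$.

By Birkhoff's theorem \cite{Bi}, a linear map between convex cones whose image has diameter at most $\Theta$ contracts the Hilbert metric by the factor $\tanh(\Theta/4)$. Hence $A^n(x)\cK(x)$ has diameter $O(\tau^n)$ for some $\tau<1$. By \eqref{e:acute}, the same bound holds for its angular diameter. Thus
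\[
\norm{A^n(x)w\wedge A^n(x)w'}=O\big(\tau^n\norm{A^n(x)}^2\big)\qquad\text{for }w,w'\in\Delta(x).
\]
For unit vectors $e,e'$, the bivector $e\wedge e'$ is a combination of three bivectors $w\wedge w'$ with $w,w'\in\Delta(x)$ and coefficients $\pm4/c^2$. Hence $\norm{\wedge^2A^n(x)}=O(\tau^n\norm{A^n(x)}^2)$, and the criterion of \cite{BG} applies.
\end{proof}

\paragraph{Proof of Proposition \ref{p:main}:} We split off one line at a time. Let $1\le i<k$ and assume that $A$ has a dominated splitting $G\oplus W$, where $G$ is a dominated sum of $i-1$ lines. For $i=1$ we take $G=0$. It suffices to show that $A|_W$ has a dominated splitting whose first bundle is a line.

Every $B$ close to $A$ has a dominated splitting $G_B\oplus W_B$ close to $G\oplus W$. Identify $W_B$ with $W$ by the projection along $G$, and denote by $B'$ the cocycle induced by $B$ on $W$. The map $B\mapsto B'$ is Lipschitz near $A$. As $\Sigma$ is totally disconnected, we may treat $W$ as a trivial bundle.

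\emph{Step 1: positivity in an exterior power.} Put $\varepsilon=\varepsilon_1\cdots\varepsilon_i$ and $\widehat B=\varepsilon\wedge^iB$. For $B\in\cA$, all periodic products of $\widehat B$ are positively proximal. Since $A$ is twisting, Lemma \ref{l:cone} gives fields $\hat u,\hat v$ and a constant for which \eqref{e:P} holds for $\widehat B$, for all $B\in\cA$ close to $A$.

\emph{Step 2: positivity on $W$.} There is an invariant decomposition $\wedge^i\R^k=\mathcal L_B\oplus\mathcal N_B$, where
\[
\mathcal L_B=(\wedge^{i-1}G_B)\wedge W_B,\qquad
\mathcal N_B=\bigoplus_{j\ge2}(\wedge^{i-j}G_B)\wedge(\wedge^jW_B).
\]
Since $G_B$ dominates $W_B$, there is $\tau<1$ such that $\norm{\widehat B^n|_{\mathcal N_B}}=O(\tau^n\norm{\widehat B^n|_{\mathcal L_B}})$, uniformly near $A$.

Choose a unit section of the line bundle $\wedge^{i-1}G_B$, continuous in $(B,x)$. In this trivialization $B$ acts on the line bundle by a scalar function $\delta_B$, whose sign does not depend on $B$. The section identifies $\mathcal L_B$ with $W$, and $\widehat B|_{\mathcal L_B}$ becomes $|\delta_B|\,\chi B'$, where $\chi=\varepsilon\sign\delta_A$.

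Let $u_B$ be the restriction of $\hat u$ to $\mathcal L_B$ and let $v_B$ be the component of $\hat v$ in $\mathcal L_B$. For large $n$, the contribution of $\mathcal N_B$ to \eqref{e:P} is negligible. So there are $n_0$ and $c_1>0$, uniform near $A$, such that
\[
\pair{u_B(\sigma^nx)}{(\chi B')^n(x)\,v_B(x)}\ge c_1\norm{(B')^n(x)}\qquad\text{for }n\ge n_0 .
\]
Replacing $v_B(x)$ by $(\chi B')^{n_0}(\sigma^{-n_0}x)\,v_B(\sigma^{-n_0}x)$, we get the same inequality for all $n\ge0$, with a smaller uniform constant. These fields depend continuously on $B$, so we may replace them by the fields of $A$, and then rescale. We conclude that there are fixed fields $u,v$ on $W$, of norm at most one, and a fixed $c\in(0,1]$, such that $\chi B'$ satisfies \eqref{e:P} for every $B\in\cA$ close to $A$.

\emph{Step 3: the perturbation.} Let $X$ be equal to $v\otimes u$ on $W$ and to zero on $G$. Given $\eta>0$, richness provides cocycles $B_t\in\cA$, for all small $t>0$, with
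\[
\norm{B_t-A(I-tX)}\le\eta t .
\]
The cocycle $A(I-tX)$ preserves $G\oplus W$ and induces $A'(I-t\,v\otimes u)$ on $W$. Since $B\mapsto B'$ is Lipschitz, $B_t'=A'(I-t\,v\otimes u)+O(\eta t)$. Therefore
\[
\chi A'=\chi B_t'\,(I+t\,v\otimes u+E),\qquad\norm E=O(\eta t+t^2).
\]
Neither the implied constant nor $c$ depends on $\eta$. Choose first $\eta$ and then $t$ so small that $\norm E\le c^2t/16$ and Step 2 applies to $B_t$. By Lemma \ref{l:push}, $\chi A'$ has a dominated splitting whose first bundle is a line. The same is then true of $A'=A|_W$, which completes the induction.\qed

\begin{remark}
The $i$-th step of the induction uses only the first $i$ eigenvalues. Suppose that the hypotheses of Proposition \ref{p:main} on the cocycles in $\cA$ are weakened to $|\lambda_1|>\dots>|\lambda_{i+1}|$, with the sign condition for $\lambda_1,\dots,\lambda_i$. Then the proof gives a dominated splitting whose first $i$ bundles are lines.
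\end{remark}

\end{document}
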